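\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Necessary and sufficient conditions for time regularity of generalized Mehler semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the generalized Mehler semigroups $P_t$, on all Banach spaces $X$, for which $\alpha$-H\"older continuity of $t\mapsto P_tf$ in the sup norm is equivalent to H\"older--Zygmund regularity of $f$ of order $\alpha/\theta$ together with $\alpha$-H\"older continuity of $f$ along the drift. The equivalence holds for one $\alpha\in(0,1)$ if and only if it holds for all of them. This happens exactly when $X$ is finite dimensional and the modulus of the L\'evy symbol is comparable to $|\xi|^{1/\theta}$ at infinity, with one more condition if $\theta=1$. No smoothing, moment or symmetry assumption is made. We also treat degenerate noise, and we show that for infinite dimensional Ornstein--Uhlenbeck semigroups time regularity does not even imply the same regularity along the drift.
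\end{abstract}

\maketitle

\section{Introduction}

Let $X\neq\{0\}$ be a real Banach space. A generalized Mehler semigroup acts on the bounded continuous functions on $X$ by the formula
\begin{equation}\label{Pt}
P_tf(x)=\int_X f(T_tx+y)\,\mu_t(dy),\qquad t\ge0,\ x\in X,\ f\in C_b(X).
\end{equation}
Here $T_t$ is a strongly continuous semigroup in $X$, with generator $A$. The $\mu_t$ are Radon probability measures, weakly continuous in $t\geq 0$, such that $\mu_0=\delta_0$ and
\begin{equation}\label{skew}
\mu_{t+s}=(\mu_t\circ T_s^{-1})*\mu_s,\qquad t,s\ge0.
\end{equation}
The model is the transition semigroup of the equation $dX_t=AX_t\,dt+dZ_t$, driven by a L\'evy process $Z$; see \cite{BRS,LR}. The generator $L$ of $P_t$ is the operator whose resolvent is the pointwise Laplace transform of $P_t$.

Lunardi \cite{Lu} proved that, for $\alpha\in(0,1)$, the orbit $t\mapsto P_tf$ is $\alpha$-H\"older continuous in the sup norm precisely when $f$ belongs to
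$$D_\alpha:=(C_b(X),D(L))_{\alpha,\infty},$$
and she studied the problem of describing this space. The natural candidate is
\begin{equation}\label{main}
D_\alpha=\Lambda^{\alpha/\theta}(X)\cap Y_\alpha ,
\end{equation}
for a suitable $\theta>0$. Here $\Lambda^\beta(X)$ is the H\"older space $C^\beta_b(X)$ if $\beta\notin\N$ and the Zygmund space $Z_b^\beta(X)$ if $\beta\in\N$, while
$$Y_\alpha:=\Big\{f\in C_b(X):\ [f]_{Y_\alpha}:=\sup_{t>0}t^{-\alpha}\|f(T_t\,\cdot)-f\|_\infty<+\infty\Big\}.$$
For nondegenerate Gaussian noise in $\R^N$, formula \eqref{main} with $\theta=1/2$ is due to Da Prato and Lunardi \cite{DPL}. The general result of \cite{Lu} rests on the following smoothing assumption, which comes from \cite{LR}.

\begin{Hypothesis}\label{Hyp}
There are $C>0$ and $\omega\in\R$ such that, for all $t>0$ and $h\in X$, the measure $\mu_t$ is Fomin differentiable along $T_th$, and the derivative has norm at most $Ce^{\omega t}t^{-\theta}\|h\|$ in $L^1(X,\mu_t)$.
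\end{Hypothesis}

Under this hypothesis $D_\alpha\subset\Lambda^{\alpha/\theta}(X)$, by \cite[Prop.~4.3]{Lu}. If moreover
\begin{equation}\label{moments}
\int_X\|y\|^\gamma\mu_t(dy)\le Ct^{\gamma\theta},\qquad 0<t\le1,
\end{equation}
then \cite[Prop.~4.4]{Lu} gives \eqref{main} for $\alpha<\min\{1,\theta\}$, $\alpha\le\gamma\theta$. For symmetric measures the range extends to $\alpha<\min\{1,2\theta\}$, $\alpha\le\gamma\theta$, $\alpha\ne\theta$. This leaves open the other exponents, the necessity of the assumptions, and the validity of \eqref{main} in infinite dimension, where no example satisfying both Hypothesis \ref{Hyp} and \eqref{moments} is given.

In this paper we find all the semigroups \eqref{Pt} that satisfy \eqref{main}. If $X=\R^N$, there is always a L\'evy exponent $\psi$, the \emph{symbol}, such that
\begin{equation}\label{symbol}
\widehat\mu_t(\xi):=\int e^{i\la\xi,y\ra}\mu_t(dy)=\exp\Big(-\int_0^t\psi(T_s^*\xi)\,ds\Big).
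\end{equation}
Our main result, Theorem \ref{Th:main}, states that for every generalized Mehler semigroup and every $\theta>0$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] \eqref{main} holds for some $\alpha\in(0,1)$;
\item[(b)] \eqref{main} holds for every $\alpha\in(0,1)$;
\item[(c)] $X$ is finite dimensional and $|\psi(\xi)|\asymp|\xi|^{1/\theta}$ for large $|\xi|$; if $\theta=1$ and $A\neq0$, also $\Re\psi(\xi)\asymp|\xi|$ for large $|\xi|$.
\end{itemize}
As usual, $\asymp$ means that the ratio of the two sides lies between two positive constants.

In terms of the measures $\mu_t$ the answer is as follows (Corollary \ref{Cor:hyp}). Under Hypothesis \ref{Hyp}, formula \eqref{main} is equivalent to
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \limsup_{t\to0}\ \mu_t(\{y:\|y\|>Rt^\theta\})=0.
\end{equation}
Hypothesis \ref{Hyp} is itself necessary for \eqref{main}, unless $A=0$ and $\theta=1$. In particular, under the assumptions of \cite{Lu}, with any $\gamma>0$ and no symmetry, \eqref{main} holds for all $\alpha\in(0,1)$, including $\alpha=\theta$. On the other hand, those assumptions are never satisfied in infinite dimension.

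In $\R^N$ we prove more. If the noise takes values in a subspace $V$, the same conditions on the restriction of $\psi$ to $V$ are necessary and sufficient for \eqref{main}, with H\"older regularity required only along $V$ (Theorem \ref{Th:finite}). No rank condition on $A$ and $V$ is needed. For Gaussian hypoelliptic operators, $D_\alpha$ was characterized in \cite{L97}. For L\'evy noise the closest results that we know concern Schauder estimates and inclusions for $D(L)$: see \cite{K,KS} for $A=0$, and \cite{M} for degenerate operators under the Kalman condition.

In infinite dimension the failure of \eqref{main} is not caused by the choice of the H\"older space. For Ornstein--Uhlenbeck semigroups with $A\ne0$ and diffusion operator of infinite rank, we show that $D_\alpha$ is not contained in $Y_\alpha$ (Proposition \ref{Pr:OU}). This covers the classical Ornstein--Uhlenbeck semigroup, whose interpolation spaces are discussed among the open problems in \cite[Sect.~4]{CL}. It contrasts with the fact that $P_t$ and the drift semigroup have the same subspace of strong continuity in $BUC(X)$, see \cite{PvN}. We do not offer another explicit description of $D_\alpha$ in infinite dimension. Earlier comparisons of $D_\alpha$ with H\"older spaces in that setting are in \cite{CDP,PZ} for the heat semigroup, and in \cite{ABP}.

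Two of our tools are borrowed. Gradient estimates are obtained by removing the large jumps, as in \cite{SSW,SW}. Regularity is carried from $V$ to other directions by conjugation with the flow of the drift, in the spirit of \cite{H}.

\section{Function spaces and interpolation}

\subsection{Function spaces}
Set $\Delta_hf(x)=f(x+h)-f(x)$. Let $H$ be a Banach space continuously embedded in $X$, let $\beta>0$, and let $m$ be the smallest integer such that $m>\beta$ and $m\ge2$. We denote by $\Lambda^\beta_H$ the Banach space of the functions $f\in C_b(X)$ such that
$$\|f\|_{\Lambda_H^\beta}:=\|f\|_\infty+\sup_{h\in H\setminus\{0\}}\|h\|_H^{-\beta}\,\|\Delta_h^mf\|_\infty<+\infty .$$
For $H=X$ this is the space $\Lambda^\beta(X)$ of the introduction. In $\R^N$ this fact is classical \cite[Sect.~2.5]{T}. The general case follows by restricting $f$ to the affine subspaces of dimension at most $m+1$, whose norms are Euclidean up to a factor depending only on $m$.

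On $\R^n$ we shall use the function
$$\varphi(z)=1-e^{-|z|^2}.$$
Along a line parametrized by arc length, $1-\varphi$ has the form $ce^{-(s-s_0)^2}$ with $0<c\le1$. Therefore
\begin{equation}\label{bump}
\|\Delta_w^m\varphi\|_\infty\le C\min\{1,|w|^m\}\le C|w|^\beta,\qquad w\in\R^n,
\end{equation}
with $C$ \emph{independent of $n$}.

\subsection{Interpolation}
We factor $P_t=S_tM_t$, where
$$S_tf(x)=f(T_tx),\qquad M_tf(x)=\int_Xf(x+y)\,\mu_t(dy).$$
The function $(t,x)\mapsto P_tf(x)$ is continuous for each $f\in C_b(X)$. By \cite[Prop.~3.3]{Lu}, $D_\alpha$ consists of the functions $f\in C_b(X)$ for which
$$\|f\|_{D_\alpha}:=\|f\|_\infty+\sup_{t>0}t^{-\alpha}\|P_tf-f\|_\infty<+\infty,$$
and this norm is equivalent to the interpolation norm. We set $\|f\|_{Y_\alpha}=\|f\|_\infty+[f]_{Y_\alpha}$. Restricting the suprema to $t\le1$ gives equivalent norms.

All these spaces are Banach spaces continuously embedded in $C_b(X)$. By the Closed Graph Theorem, \emph{any inclusion between them or their intersections is continuous}. Estimates are extended to complex valued functions by taking real and imaginary parts.

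Our test functions are time averages, defined pointwise. For $g\in C_b(X)$ and $0<t\le1$,
\begin{equation}\label{average}
\Big\|\frac1t\int_0^tP_sg\,ds\Big\|_{D_\alpha}\le3t^{-\alpha}\|g\|_\infty,\qquad
\Big\|\frac1t\int_0^tS_sg\,ds\Big\|_{Y_\alpha}\le3t^{-\alpha}\|g\|_\infty .
\end{equation}
Indeed, the first average $f$ satisfies $P_\tau f-f=\frac1t\big(\int_t^{t+\tau}-\int_0^\tau\big)P_sg\,ds$, so that $\|P_\tau f-f\|_\infty\le2\min\{1,\tau/t\}\|g\|_\infty$. The second one is the special case $\mu_t\equiv\delta_0$.

\section{Generalized Mehler semigroups in finite dimension}\label{Sect:finite}

In this section $X=\R^N$, $T_t=e^{tA}$, and $a:=1/\theta$.

\subsection{The symbol}
Formula \eqref{Pt} defines a stochastically continuous affine Markov process. By \cite{KST} such processes are regular, which here means that $\psi(\xi):=\lim_{t\to0}(1-\widehat\mu_t(\xi))/t$ exists and is continuous at $0$. As a limit of compound Poisson exponents, $\psi$ is then the exponent of a L\'evy process $Z$:
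$$\psi(\xi)=-i\la b,\xi\ra+\frac12\la Q\xi,\xi\ra+\int\big(1-e^{i\la\xi,y\ra}+i\la\xi,y\ra1_{|y|\le1}\big)\,\nu(dy).$$
Differentiating \eqref{skew} on the Fourier side we get \eqref{symbol}. Thus $\mu_t$ is the law of $\int_0^tT_s\,dZ_s$.

We fix a subspace $V\neq\{0\}$ in which $Z$ takes its values, and we call $\Pi$ the orthogonal projection on $V$. So $\psi=\psi\circ\Pi$, $b\in V$, $Q=\Pi Q\Pi$, and $\nu$ is carried by $V$. The choice $V=\R^N$ is always allowed. We consider three conditions, each for some $C>0$ or $c>0$:
\begin{align}
|\psi(\xi)|&\le C(1+|\xi|)^a&&\text{for all }\xi\in\R^N,\tag{U}\label{U}\\
|\psi(\xi)|&\ge c|\xi|^a&&\text{for all large }\xi\in V,\tag{E}\label{E}\\
\Re\psi(\xi)&\ge c|\xi|^a&&\text{for all large }\xi\in V.\tag{E$'$}\label{R}
\end{align}
Since $\psi(\xi)=O(|\xi|^2)$ at infinity, \eqref{E} forces $\theta\ge1/2$.

\begin{Lemma}\label{Le:symbol}
For all $\xi,\eta\in\R^N$,
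\begin{equation}\label{CS}
|\psi(\xi+\eta)-\psi(\xi)-\psi(\eta)|\le2\sqrt{\Re\psi(\xi)\,\Re\psi(\eta)} .
\end{equation}
In particular $\sqrt{\Re\psi}$ is subadditive. If \eqref{U} holds, then:
\begin{itemize}
\item[(i)] $\psi(T_s^*\xi)-\psi(\xi)=o(|\xi|^a)$ as $|\xi|\to\infty$ and $s\to0$;
\item[(ii)] setting $b_r=b-\int_{r<|y|\le1}y\,\nu(dy)$, we have
$$\frac{|b_r|}r+\frac{\Tr Q}{r^2}+\int\min\Big\{1,\frac{|y|^2}{r^2}\Big\}\,\nu(dy)\le Cr^{-a},\qquad0<r\le1;$$
\item[(iii)] if $a\ne1$, \eqref{E} implies \eqref{R}.
\end{itemize}
\end{Lemma}

\begin{proof}
We have
$$\psi(\xi)+\psi(\eta)-\psi(\xi+\eta)=-\la Q\xi,\eta\ra+\int(1-e^{i\la\xi,y\ra})(1-e^{i\la\eta,y\ra})\,\nu(dy)$$
and $2\Re\psi(\xi)=\la Q\xi,\xi\ra+\int|1-e^{i\la\xi,y\ra}|^2\nu(dy)$. The Cauchy--Schwarz inequality gives \eqref{CS}, and (i) follows by taking $\eta=T_s^*\xi-\xi$.

The integral of $\Re\psi(\xi/r)$ with respect to the standard Gaussian measure in $\xi$ is
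$$\frac{\Tr Q}{2r^2}+\int\big(1-e^{-|y|^2/(2r^2)}\big)\nu(dy),$$
and it is at most $Cr^{-a}$. This bounds the last two terms in (ii). To bound the first one, take $|\xi|=1/r$ in
$$\la b_r,\xi\ra=-\Im\psi(\xi)-\int\big(\sin\la\xi,y\ra-\la\xi,y\ra1_{|y|\le r}\big)\nu(dy),$$
where the modulus of the integrand is at most $\min\{1,|y|^2/r^2\}$.

To prove (iii), note that $\Re\psi(k\xi)\le k^2\Re\psi(\xi)$ for $k\in\N$. Applying \eqref{CS} to the pairs $(k\xi,\xi)$, $1\le k<n$, we get $|\psi(n\xi)-n\psi(\xi)|\le n^2\Re\psi(\xi)$. Hence, for large $\xi\in V$,
$$n^2\Re\psi(\xi)\ge\max\{cn^a-Cn,\ cn-Cn^a\}\,|\xi|^a,$$
with $c,C$ independent of $n$. If $a\neq1$, the maximum is positive for a suitable $n$.
\end{proof}

\subsection{Sufficient conditions}
Let $K=V+AV+\dots+A^{N-1}V$, which is invariant under $T_t$. For $0<t\le1$ set
$$p_t(\xi)=t^\theta\max_{0\le s\le t}|\Pi T_s^*\xi| .$$
This seminorm vanishes exactly on $K^\perp$. We denote by $|h|_t=\sup\{\la\xi,h\ra:p_t(\xi)\le1\}$ the dual norm on $K$. By definition,
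\begin{equation}\label{normV}
|T_sv|_t\le t^{-\theta}|v|,\qquad v\in V,\ 0\le s\le t .
\end{equation}

\begin{Lemma}\label{Le:norms}
There are $C>0$ and $k\in\N$ such that, for all $t\in(0,1]$, $\xi\in\R^N$ and $h\in K$:
\begin{itemize}
\item[(i)] $p_t(\xi)^a\le C\int_0^t|\Pi T_s^*\xi|^a\,ds$;
\item[(ii)] $h=\sum_{j=0}^kT_{jt/k}v_j$ for some $v_j\in V$ with $\sum_j|v_j|\le2t^\theta|h|_t$;
\item[(iii)] $|T_th|_t\le C|h|_t$.
\end{itemize}
\end{Lemma}

\begin{proof}
By the Cayley--Hamilton Theorem, $u(s)=\Pi T_{ts}^*\xi$ solves the linear differential equation of order $N$ whose characteristic polynomial is $\det(z-tA)$. Among the nonzero solutions of this equation, the ratio
$$\max_{[0,2]}(|u|+|u'|)\Big/\max_{[0,1]}|u|$$
is a continuous function of $t\in[0,1]$ and of the Cauchy data, homogeneous of degree $0$ in the latter. So it is bounded by a constant $C_0\ge1$. In particular $p_t(T_t^*\xi)\le C_0p_t(\xi)$, which gives (iii) by duality.

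Moreover $|u|\ge\frac12\max_{[0,1]}|u|$ on a subinterval of $[0,1]$ of length $1/(2C_0)$. This gives (i). If $k\ge2C_0$, the subinterval contains a point $j/k$, so that
$$p_t(\xi)\le2t^\theta\max_{0\le j\le k}|\Pi T^*_{jt/k}\xi| .$$
The left side is the support function of the unit ball of $|\cdot|_t$. The right side is the support function of the compact convex set $\{\sum_jT_{jt/k}v_j:v_j\in V,\ \sum_j|v_j|\le2t^\theta\}$. Hence the first set is contained in the second, which is (ii).
\end{proof}

\begin{Lemma}\label{Le:smoothing}
Let \eqref{U} and \eqref{R} hold. For $0<t\le1$ and $h\in K$, $\mu_t$ is Fomin differentiable along $h$, with derivative of norm at most $C|h|_t$. Moreover
\begin{equation}\label{smoothing}
\|\Delta_h^2P_tg\|_\infty\le C|h|_t^2\,\|g\|_\infty,\qquad g\in C_b(\R^N).
\end{equation}
\end{Lemma}

\begin{proof}
All the constants below are independent of $t$. Set $r=t^\theta$ and
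$$\psi_r(\xi)=\frac12\la Q\xi,\xi\ra+\int_{|y|\le r}\big(1-e^{i\la\xi,y\ra}+i\la\xi,y\ra\big)\nu(dy).$$
Let $\lambda$ be the probability measure on $K$ such that $\widehat\lambda(\xi)=\exp(-\frac12\int_0^t\psi_r(T_s^*\xi)ds)$. Since $\psi-\psi_r$ is a L\'evy exponent, $\mu_t=\lambda*\lambda*\lambda'$ for some probability measure $\lambda'$.

By \eqref{R} and Lemma \ref{Le:symbol}(ii),
$$\Re\psi_r(\xi)\ge\Re\psi(\xi)-2\nu(\{|y|>r\})\ge c|\Pi\xi|^a-C/t .$$
Lemma \ref{Le:norms}(i) then gives
\begin{equation}\label{decay}
|\widehat\lambda(\xi)|\le C\exp(-c\,p_t(\xi)^a).
\end{equation}
If $p_t(\xi)\le1$, then $|\Pi T_s^*\xi|\le1/r$ for $s\le t$. The L\'evy--Khintchine formula for exponential moments \cite[Thm.~25.17]{S}, the inequality $e^z-1-z\le z^2$ for $|z|\le1$, and Lemma \ref{Le:symbol}(ii) yield
\begin{equation}\label{expmom}
\log\int e^{\la\xi,y\ra}\lambda(dy)\le\frac t{r^2}\Big(\Tr Q+\int_{|y|\le r}|y|^2\nu(dy)\Big)\le C.
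\end{equation}

By John's Theorem, there are linear coordinates in $K$ in which $|\cdot|_t$ is Euclidean up to a factor depending only on $N$. In these coordinates, \eqref{decay} shows that $\lambda$ has a smooth density $\rho$ with $\|D^2\rho\|_\infty\le C$, and \eqref{expmom} shows that $\int e^{c|y|}\rho\,dy\le C$. As $\rho\ge0$, Taylor's formula gives $|\nabla\rho|^2\le2\|D^2\rho\|_\infty\,\rho$. Therefore
$$\int|\nabla\rho|\,dy\le C\int\sqrt\rho\,dy\le C\Big(\int e^{c|y|}\rho\,dy\Big)^{1/2}\le C .$$
So the derivative of $\lambda$ along $h$ has total variation at most $C|h|_t$, and the same is true for $\mu_t$. Placing one difference on each factor $\lambda$, we get $\|\Delta_h^2M_tg\|_\infty\le C|h|_t^2\|g\|_\infty$. Now \eqref{smoothing} follows from $\Delta_h^2P_t=S_t\Delta^2_{T_th}M_t$ and Lemma \ref{Le:norms}(iii).
\end{proof}

For $\alpha\in(0,1)$ we introduce the auxiliary norm
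$$\|f\|_*=\|f\|_\infty+\sup\big\{t^{-\alpha}\|\Delta^2_{T_sv}f\|_\infty:\ 0<t\le1,\ 0\le s\le t,\ v\in V,\ |v|\le t^\theta\big\}.$$

\begin{Lemma}\label{Le:noise}
If \eqref{U} holds, then $\|M_tf-f\|_\infty\le Ct^\alpha\|f\|_*$ for $0<t\le1$ and $f\in C_b(\R^N)$.
\end{Lemma}

\begin{proof}
Let $\chi\in C_c^\infty(V)$ be an even probability density supported in the unit ball. With $k$ as in Lemma \ref{Le:norms} and $0<\tau\le1$, define
$$J_\tau g(x)=\int_{V^{k+1}}g\Big(x+\tau^\theta\sum_{j=0}^kT_{j\tau/k}v_j\Big)\prod_{j=0}^k\chi(v_j)\,dv_0\cdots dv_k .$$
The operators $J_\tau$ commute with each other. Each of them is a product of $k+1$ contractions. Since $\chi$ is even, each factor changes $f$ by at most $\frac12\tau^\alpha\|f\|_*$. Thus
\begin{equation}\label{J1}
\|J_\tau f-f\|_\infty\le C\tau^\alpha\|f\|_* .
\end{equation}
By Lemma \ref{Le:norms}(ii), $J_\tau g$ is smooth along $K$, and letting the derivatives fall on $\chi$ we get
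\begin{equation}\label{J2}
\|\partial_h^\ell J_\tau g\|_\infty\le C|h|_\tau^\ell\,\|g\|_\infty,\qquad h\in K,\ \ell=1,2 .
\end{equation}

We claim that
\begin{equation}\label{J3}
\|(M_t-I)J_\tau g\|_\infty\le C\,\frac t\tau\,\|g\|_\infty,\qquad0<t\le\tau\le1 .
\end{equation}
Set $r=\tau^\theta$. The generator $G$ of $Z$ acts on $w\in C_b^2(V)$ by
$$Gw(0)=\la b_r,\nabla w(0)\ra+\frac12\Tr(QD^2w(0))+\int\big(w(y)-w(0)-\la\nabla w(0),y\ra1_{|y|\le r}\big)\nu(dy).$$
By Lemma \ref{Le:symbol}(ii),
$$|Gw(0)|\le C\tau^{-1}\big(\|w\|_\infty+r\|\nabla w\|_\infty+r^2\|D^2w\|_\infty\big).$$
Let $u=J_\tau g$, and set $G_su(x)=Gw(0)$ with $w(v)=u(x+T_sv)$. Estimates \eqref{normV} and \eqref{J2} give $\|G_su\|_\infty\le C\tau^{-1}\|g\|_\infty$ for $s\le\tau$. It\^o's formula for $\int_0^tT_s\,dZ_s$ gives $M_tu-u=\int_0^tM_sG_su\,ds$, and \eqref{J3} follows.

Now let $t_j=2^jt$, and choose $n\geq 0$ with $1/2<t_n\le1$. We split
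$$f=(f-J_tf)+\sum_{j=0}^{n-1}\big[J_{t_j}(f-J_{t_{j+1}}f)-J_{t_{j+1}}(f-J_{t_j}f)\big]+J_{t_n}f .$$
By \eqref{J1} and \eqref{J3},
$$\|M_tf-f\|_\infty\le C\|f\|_*\Big(t^\alpha+\sum_{j\ge0}2^{-j}(2^jt)^\alpha+t\Big)\le Ct^\alpha\|f\|_* .\qedhere$$
\end{proof}

\begin{Proposition}\label{Pr:suff}
Let \eqref{U} and \eqref{E} hold. If $\theta=1$ and $A\ne0$, assume also \eqref{R}. Then $D_\alpha=\Lambda_V^{\alpha/\theta}\cap Y_\alpha$ for every $\alpha\in(0,1)$.
\end{Proposition}

\begin{proof}
Recall that $\theta\ge1/2$. So $\beta:=\alpha/\theta<2$, and $\Lambda_V^\beta$ is defined through second differences. Taking $s=0$ in the definition of $\|f\|_*$ we see that $\|f\|_{\Lambda_V^\beta}\le C\|f\|_*$. Moreover $S_s$ is an isometry and $S_s\Delta^2_{T_sv}f=\Delta_v^2S_sf$, whence
$$\|\Delta^2_{T_sv}f\|_\infty\le\|\Delta_v^2f\|_\infty+4\|S_sf-f\|_\infty .$$
Thus $\|f\|_*<+\infty$ for every $f\in\Lambda_V^\beta\cap Y_\alpha$. The identity
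$$P_tf-f=S_t(M_tf-f)+(S_tf-f)$$
and Lemma \ref{Le:noise} show that a function with $\|f\|_*<+\infty$ belongs to $D_\alpha$ if and only if it belongs to $Y_\alpha$. This proves that $\Lambda_V^\beta\cap Y_\alpha\subset D_\alpha$.

For the opposite inclusion, assume first \eqref{R}. It is enough to show that $\|f\|_*<+\infty$ for $f\in D_\alpha$. Let $h=T_sv$ with $s\le t\le1$, $v\in V$ and $|v|\le t^\theta$. With $t_j=2^jt$ and $1/2<t_n\le1$, we have $|h|_{t_j}\le2^{-j\theta}$ for $j\le n$, by \eqref{normV}. We write
\begin{equation}\label{dyadic}
f=(f-P_tf)+\sum_{j=0}^{n-1}P_{t_j}(f-P_{t_j}f)+P_{t_n}f .
\end{equation}
Using \eqref{smoothing} and $\alpha<2\theta$, we obtain
$$\|\Delta_h^2f\|_\infty\le C\|f\|_{D_\alpha}\Big(t^\alpha+\sum_{j\ge0}2^{-2j\theta}(2^jt)^\alpha+t^{2\theta}\Big)\le Ct^\alpha\|f\|_{D_\alpha}.$$

By Lemma \ref{Le:symbol}(iii), the only case left is $A=0$, $\theta=1$, in which $Y_\alpha=C_b(\R^N)$. Fix $\gamma\in(\alpha,1)$, and let $\eta_t$ be the law at time $t$ of the $\gamma$-stable subordinator. Then $\widetilde P_t=\int_0^\infty P_s\,\eta_t(ds)$ is a semigroup of the form \eqref{Pt}, with $A=0$ and symbol $\psi^\gamma$ \cite[Thm.~30.1]{S}. Since $\Re\psi\ge0$, we have $\Re(\psi^\gamma)\ge\cos(\gamma\pi/2)|\psi|^\gamma$. So $\psi^\gamma$ satisfies \eqref{U} and \eqref{R} with $a=\gamma$. For $f\in D_\alpha$,
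$$\|\widetilde P_tf-f\|_\infty\le\|f\|_{D_\alpha}\int_0^\infty s^\alpha\,\eta_t(ds)=Ct^{\alpha/\gamma}\|f\|_{D_\alpha}.$$
The case already proved, applied to $\widetilde P_t$ with $(\alpha/\gamma,1/\gamma)$ in place of $(\alpha,\theta)$, gives $f\in\Lambda_V^\alpha$.
\end{proof}

\subsection{Necessary conditions}

\begin{Lemma}\label{Le:upper}
If $\Lambda_V^{\alpha/\theta}\cap Y_\alpha\subset D_\alpha$ for some $\alpha\in(0,1)$, then \eqref{tight} holds. In turn, \eqref{tight} implies \eqref{U}.
\end{Lemma}

\begin{proof}
Let $\beta=\alpha/\theta$ and $f=\varphi(\cdot/r)$, with $0<r\le1$. By \eqref{bump}, $\|f\|_{\Lambda_V^\beta}\le Cr^{-\beta}$. Since $\la\nabla\varphi(z),Az\ra$ is bounded, $\|f\|_{Y_\alpha}\le C$. As $f(0)=0$, the assumed inclusion gives
$$(1-e^{-1})\,\mu_t(\{|y|>r\})\le P_tf(0)\le Ct^\alpha r^{-\beta}.$$
The choice $r=Rt^\theta$ yields \eqref{tight}.

Now assume \eqref{tight}. There are $\delta,t_0>0$ such that $|1-\widehat\mu_t(\xi)|\le1/2$ for $t\le t_0$ and $|\xi|\le\delta t^{-\theta}$. On this ball the exponent in \eqref{symbol} is the principal logarithm of $\widehat\mu_t$, because it is continuous and vanishes at $0$. Hence
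$$\Big|\int_0^t\psi(T_s^*\xi)\,ds\Big|\le1,\qquad t\le t_0,\ |\xi|\le\delta t^{-\theta}.$$
Set $\Psi(R)=\max_{|\xi|\le R}|\psi(\xi)|$, and define $\eps$ by $\eps^a=1/12$. For $R$ large, $t=(\delta/R)^a$ satisfies $t\le t_0$ and $\|T_s^*-I\|\le\eps$ for $s\le t$. By \eqref{CS}, for $|\xi|\le R$ and $s\le t$,
$$|\psi(T_s^*\xi)-\psi(\xi)|\le2\sqrt{\Psi(R)\Psi(\eps R)}+\Psi(\eps R)\le\tfrac12\Psi(R)+3\Psi(\eps R).$$
Averaging over $s\in(0,t)$, we get $\Psi(R)\le2(R/\delta)^a+6\Psi(\eps R)$. So $u(R)=R^{-a}\Psi(R)$ satisfies $u(R)\le2\delta^{-a}+\frac12u(\eps R)$ for large $R$. By iteration, $u$ is bounded on $[1,+\infty)$.
\end{proof}

\begin{Lemma}\label{Le:lower}
Let \eqref{U} hold, and let $D_\alpha\subset\Lambda_V^{\alpha/\theta}$ for some $\alpha\in(0,1)$. Then \eqref{E} holds. If $\theta=1$ and $A\ne0$, then \eqref{R} holds.
\end{Lemma}

\begin{proof}
Let $|\xi_n|\to\infty$, with $|\Pi\xi_n|\ge|\xi_n|/2$. Let $x\in\R^N$ be arbitrary if $a=1$, and let $x=0$ otherwise. Set $z_n=\psi(\xi_n)-i\la\xi_n,Ax\ra$. We claim that
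\begin{equation}\label{claim}
\liminf_{n\to\infty}|\xi_n|^{-a}|z_n|\ge c_0,
\end{equation}
with $c_0>0$ independent of $x$ and of the sequence.

For $R>0$ and $n$ large, define
$$t_n=R|\xi_n|^{-a},\qquad h_n=\frac{\pi\,\Pi\xi_n}{|\Pi\xi_n|^2}\in V,\qquad f_n=\frac1{t_n}\int_0^{t_n}P_s\,e^{i\la\xi_n,\cdot\ra}\,ds .$$
By \eqref{average} and the assumed inclusion,
$$|\Delta^m_{h_n}f_n(x)|\le Ct_n^{-\alpha}|h_n|^{\alpha/\theta}\le C_0R^{-\alpha},$$
where $C_0$ does not depend on $R$, $x$ or the sequence. On the other hand, $e^{-i\la\xi_n,x\ra}\Delta^m_{h_n}f_n(x)$ equals
$$\frac1{t_n}\int_0^{t_n}\big(e^{i\la\xi_n,T_sh_n\ra}-1\big)^m\exp\Big(i\la\xi_n,T_sx-x\ra-\int_0^s\psi(T_\sigma^*\xi_n)\,d\sigma\Big)ds .$$
Uniformly for $s\le t_n$, we have $\la\xi_n,T_sh_n\ra\to\pi$, and the argument of the last exponential is $-sz_n+o(1)$. Here we used Lemma \ref{Le:symbol}(i) and, if $x\ne0$, the fact that $t_n^2|\xi_n|\to0$. Since $\Re z_n\ge0$, we have $|e^{-sz_n}-1|\le t_n|z_n|$. Thus
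$$2^m\big(1-R|\xi_n|^{-a}|z_n|\big)\le C_0R^{-\alpha}+o(1).$$
Fixing $R$ with $C_0R^{-\alpha}\le1$, we obtain \eqref{claim} with $c_0=1/(2R)$. The choice $x=0$, $\xi_n\in V$ gives \eqref{E}.

Let now $a=1$ and $A\ne0$, and suppose that \eqref{R} fails. Then there are $\zeta_n\in V$ such that $|\zeta_n|\to\infty$, $\zeta_n/|\zeta_n|\to e$ and $\Re\psi(\zeta_n)=o(|\zeta_n|)$. Given $\delta\in(0,1/3)$, choose $w$ with $|w|\le\delta$ and $A^*(e+w)\ne0$, and set $\xi_n=\zeta_n+|\zeta_n|w$. Then $|\Pi\xi_n|\ge|\xi_n|/2$. The subadditivity of $\sqrt{\Re\psi}$ and \eqref{U} give
$$\limsup_{n\to\infty}\Re\psi(\xi_n)/|\zeta_n|\le C\delta .$$
Along a subsequence, $\Im\psi(\xi_n)/|\zeta_n|$ has a finite limit $\ell$. Choose $x$ with $\la e+w,Ax\ra=\ell$. Then $\Im z_n=o(|\zeta_n|)$, and \eqref{claim} gives $c_0(1-\delta)\le C\delta$. This is false for small $\delta$.
\end{proof}

Proposition \ref{Pr:suff} and Lemmas \ref{Le:upper}, \ref{Le:lower} together prove the following theorem.

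\begin{Theorem}\label{Th:finite}
Let $X=\R^N$, let the noise take values in a subspace $V\ne\{0\}$, and let $\theta>0$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $D_\alpha=\Lambda_V^{\alpha/\theta}\cap Y_\alpha$ for some $\alpha\in(0,1)$;
\item[(b)] $D_\alpha=\Lambda_V^{\alpha/\theta}\cap Y_\alpha$ for every $\alpha\in(0,1)$, with equivalent norms;
\item[(c)] \eqref{U} and \eqref{E} hold, and so does \eqref{R} if $\theta=1$ and $A\ne0$.
\end{itemize}
\end{Theorem}

\section{Generalized Mehler semigroups in Banach spaces}

We return to an arbitrary Banach space $X$, and we need two preliminary facts.

First, let $H$ be an infinite dimensional Banach space continuously embedded in $X$. The restrictions of the elements of $X^*$ separate the points of $H$, so they form an infinite dimensional subspace of $H^*$. By Dvoretzky's Theorem (see \cite{MS}), for every $n$ there are $\xi_1,\dots,\xi_n\in X^*$ such that $|c|\le\|\sum_jc_j\xi_j\|_{H^*}\le2|c|$ for all $c\in\R^n$. The operator $q=(\xi_1,\dots,\xi_n):X\to\R^n$ then satisfies
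\begin{equation}\label{Dv}
|qh|\le2\|h\|_H\quad(h\in H),\qquad\|\xi_j\|_{H^*}\ge1\quad(1\le j\le n).
\end{equation}

Second, let $W$ be a random vector in $\R^n$, and let $R,\rho>0$. The inequality $\cos z\ge1-z^2/2$ gives
\begin{equation}\label{cos}
\frac1n\sum_{j=1}^n\E\cos(RW_j)\ge1-2\,\Pr(|W|>\rho)-\frac{R^2\rho^2}{2n}.
\end{equation}

\begin{Proposition}\label{Pr:dim}
Let $H$ be a Banach space continuously embedded in $X$, such that $T_t(H)\subset H$ for all $t$ and $\sup_{t\le1}\|T_t\|_{\mathcal L(H)}<+\infty$. If
\begin{equation}\label{sandwich}
\Lambda_H^\beta\cap Y_\alpha\subset D_\alpha\subset\Lambda_H^\beta
\end{equation}
for some $\alpha\in(0,1)$ and $\beta>0$, then $H$ is finite dimensional.
\end{Proposition}

\begin{proof}
Suppose that $\dim H=\infty$. Fix $\eps\in(0,1)$, $R\ge1$ and $n\in\N$. Let $q$ satisfy \eqref{Dv}, and choose $h_j\in H$ with $\xi_j(h_j)=\pi$ and $\|h_j\|_H\le4$. For $t\in(0,1]$ set $r=t^{\alpha/\beta}$. The constants below do not depend on $\eps,R,n,t$. Let $W$ be a random vector in $\R^n$ whose law is defined by
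$$\E\,\Phi(W)=\frac1{\eps t^2}\int_0^{\eps t}\int_0^t\int_X\Phi(qT_\sigma y/r)\,\mu_s(dy)\,d\sigma\,ds,\qquad\Phi\in C_b(\R^n).$$
We show that the first inclusion in \eqref{sandwich} makes $W$ concentrated, while the second one makes each of its coordinates spread out.

Consider
$$g(x)=\frac1t\int_0^t\varphi(qT_\sigma x/r)\,d\sigma .$$
By \eqref{bump}, \eqref{Dv} and \eqref{average}, $\|g\|_{\Lambda_H^\beta}+\|g\|_{Y_\alpha}\le Ct^{-\alpha}$. Since $g(0)=0$, the first inclusion gives $P_sg(0)\le C(s/t)^\alpha$. Averaging over $s\in(0,\eps t)$ we get $\E\,\varphi(W)\le C\eps^\alpha$, and therefore
\begin{equation}\label{W1}
\Pr(|W|>1)\le C_1\eps^\alpha .
\end{equation}

Next, for $1\le j\le n$, consider
$$e_j(x)=\frac1t\int_0^te^{iR\xi_j(T_\sigma x)/r}\,d\sigma,\qquad f_j=\frac1{\eps t}\int_0^{\eps t}P_se_j\,ds,\qquad k_j=\frac rR\,h_j .$$
By \eqref{average} and the second inclusion,
$$|\Delta^m_{k_j}f_j(0)|\le C(\eps t)^{-\alpha}\|k_j\|_H^\beta\le C_2\,\eps^{-\alpha}R^{-\beta}.$$
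Explicitly,
$$\Delta^m_{k_j}f_j(0)=\frac1{\eps t^2}\int_0^{\eps t}\int_0^t\big(e^{i\xi_j(T_{\sigma+s}h_j)}-1\big)^m\int_Xe^{iR\xi_j(T_\sigma y)/r}\mu_s(dy)\,d\sigma\,ds .$$
The first factor in the integral tends to $(-2)^m$ as $t\to0$, uniformly in $\sigma$ and $s$. So we may choose $t$ so small that $|\Delta^m_{k_j}f_j(0)-(-2)^m\E\,e^{iRW_j}|\le1$ for every $j$. As $m\ge2$,
\begin{equation}\label{W2}
|\E\,e^{iRW_j}|\le C_2\,\eps^{-\alpha}R^{-\beta}+\frac14,\qquad1\le j\le n .
\end{equation}

Inserting \eqref{W1} and \eqref{W2} in \eqref{cos}, with $\rho=1$, we obtain
$$\frac34\le2C_1\eps^\alpha+C_2\,\eps^{-\alpha}R^{-\beta}+\frac{R^2}{2n}.$$
This fails if we take first $\eps$ small, then $R$ large, and then $n$ large.
\end{proof}

\begin{Theorem}\label{Th:main}
Let $P_t$ be any generalized Mehler semigroup on a Banach space $X\ne\{0\}$, and let $\theta>0$. The following conditions are equivalent:
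\begin{itemize}
\item[(a)] $(C_b(X),D(L))_{\alpha,\infty}=\Lambda^{\alpha/\theta}(X)\cap Y_\alpha$ for some $\alpha\in(0,1)$;
\item[(b)] the same equality holds for every $\alpha\in(0,1)$, with equivalent norms;
\item[(c)] $\dim X<\infty$ and $|\psi(\xi)|\asymp|\xi|^{1/\theta}$ for large $|\xi|$; if $\theta=1$ and $A\ne0$, also $\Re\psi(\xi)\asymp|\xi|$ for large $|\xi|$.
\end{itemize}
\end{Theorem}

\begin{proof}
By Proposition \ref{Pr:dim} with $H=X$, each of the three conditions implies that $X$ is finite dimensional. Then Theorem \ref{Th:finite} applies, with $V=X$.
\end{proof}

\begin{Corollary}\label{Cor:hyp}
\begin{itemize}
\item[(i)] Under Hypothesis \ref{Hyp}, conditions {\rm(a), (b), (c)} of Theorem \ref{Th:main} are equivalent to \eqref{tight}. In particular they hold if \eqref{moments} holds for some $\gamma>0$.
\item[(ii)] If $A\ne0$ or $\theta\ne1$, conditions {\rm(a), (b), (c)} imply Hypothesis \ref{Hyp}.
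\end{itemize}
\end{Corollary}

\begin{proof}
(i) Condition (a) implies \eqref{tight}, by Theorem \ref{Th:main} and Lemma \ref{Le:upper}. Condition \eqref{moments} implies \eqref{tight} by the Chebyshev inequality. It remains to deduce (c) from Hypothesis \ref{Hyp} and \eqref{tight}.

Integrating $e^{i\xi(\cdot)}$ by parts along $T_th$, we get a constant $C_0$ such that
\begin{equation}\label{parts}
\|T_t^*\xi\|\,|\widehat\mu_t(\xi)|\le C_0t^{-\theta},\qquad\xi\in X^*,\ 0<t\le1 .
\end{equation}
Set $R=4C_0$, and choose $\rho$ such that $\mu_t(\{\|y\|>\rho t^\theta/2\})\le1/8$ for small $t$. Suppose that $\dim X=\infty$, and take $q$ as in \eqref{Dv} with $H=X$. Since $\liminf_{t\to0}\|T_t^*\xi_j\|\ge1$, estimate \eqref{parts} gives $\limsup_{t\to0}|\widehat\mu_t(Rt^{-\theta}\xi_j)|\le1/4$. We apply \eqref{cos} to $W=t^{-\theta}qy$, where $y$ has law $\mu_t$, and we let $t\to0$. We obtain $\frac14\ge\frac34-R^2\rho^2/(2n)$, which is false for large $n$.

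So we may assume that $X=\R^N$ with the Euclidean norm, changing $C_0$ and $R=4C_0$ accordingly. Lemma \ref{Le:upper} gives \eqref{U}. For large $|\xi|$ set $t=(R/|\xi|)^{1/\theta}$. Then $|T_t^*\xi|\ge|\xi|/2$, and \eqref{parts} gives $|\widehat\mu_t(\xi)|\le1/2$. By \eqref{symbol} and Lemma \ref{Le:symbol}(i), $t\Re\psi(\xi)\ge\log2-o(1)$ as $|\xi|\to\infty$. This is \eqref{R}, and (c) follows.

(ii) By (c) and Lemma \ref{Le:symbol}(iii), \eqref{U} and \eqref{R} hold with $V=X=\R^N$. Lemma \ref{Le:smoothing} and \eqref{normV} give the required estimate for $t\le1$. For $t>1$ we have $\mu_t=(\mu_1\circ T_{t-1}^{-1})*\mu_{t-1}$. Hence the norm of the derivative of $\mu_t$ along $T_th$ is at most that of the derivative of $\mu_1$ along $T_1h$, and the estimate holds with $\omega=1$.
\end{proof}

\section{Examples}

\subsection{Ornstein--Uhlenbeck operators in infinite dimension}
Let $X$ be separable, and let $Q\in\mathcal L(X^*,X)$ be symmetric and nonnegative. We assume that, for each $t>0$, $\mu_t$ is a centered Gaussian measure with covariance $\int_0^tT_sQT_s^*\,ds$. The next proposition excludes every formula of the type $D_\alpha=F\cap Y_\alpha$, whatever the space $F$.

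\begin{Proposition}\label{Pr:OU}
If $Q$ has infinite rank and $A\ne0$, then $D_\alpha\not\subset Y_\alpha$ for every $\alpha\in(0,1)$.
\end{Proposition}

\begin{proof}
The idea is that time can be measured in two ways: through the displacement due to the drift, and through the sum of the squares of many coordinates of the noise. The operators $P_t$ advance both quantities, whereas $S_t$ advances only the first.

Suppose that $\|f\|_{Y_\alpha}\le C\|f\|_{D_\alpha}$ for all $f\in D_\alpha$. Since $A\ne0$ and $D(A^2)$ is dense, there are $x_0\in D(A^2)$ and $\xi_0\in X^*$ with $\xi_0(Ax_0)=1$. The subspace
$$X^\odot=\{\xi\in X^*:\ \lim_{t\to0}\|T_t^*\xi-\xi\|=0\}$$
is weak$^*$ dense in $X^*$. By symmetry $Q$ is weak$^*$-to-weak continuous, so $Q(X^\odot)$ is infinite dimensional. Hence for every $n$ there are $\xi_1,\dots,\xi_n\in X^\odot$ such that
$$\xi_j(Ax_0)=0,\qquad\xi_j(Q\xi_k)=\delta_{jk},\qquad 1\le j,k\le n.$$
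Set $q=(\xi_1,\dots,\xi_n)$. Fix $\eps\in(0,1)$, and let $\chi(z)=\min\{1,|z|/\eps\}$. For $0<t\le1$ define
$$x_t=\frac{x_0}t,\qquad g_t(x)=\chi\Big(\xi_0(x-x_t)-\frac{|q(x-x_t)|^2}{nt}\Big),\qquad f_t=\frac1t\int_0^tP_sg_t\,ds .$$
By \eqref{average},
\begin{equation}\label{clock}
|f_t(T_{\eps t}x_t)-f_t(x_t)|\le3C\eps^\alpha .
\end{equation}

For $\kappa\in\{0,\eps\}$ we have
$$f_t(T_{\kappa t}x_t)=\int_0^1\int_Xg_t(T_{(\sigma+\kappa)t}x_t+y)\,\mu_{\sigma t}(dy)\,d\sigma ,$$
and $T_{(\sigma+\kappa)t}x_t-x_t=(\sigma+\kappa)Ax_0+O(t)$. Let $y$ have law $\mu_{\sigma t}$. As $t\to0$, $\xi_0(y)\to0$ in probability. Since the $\xi_j$ belong to $X^\odot$, the covariance of the centered Gaussian vector $t^{-1/2}qy$ tends to $\sigma I$. Recalling that $qAx_0=0$, we get
$$\lim_{t\to0}f_t(T_{\kappa t}x_t)=\int_0^1\E\,\chi\Big(\kappa+\sigma\Big(1-\frac{|G|^2}n\Big)\Big)d\sigma,$$
where $G$ is a standard Gaussian vector in $\R^n$. By the law of large numbers, the right side tends to $\chi(\kappa)$ as $n\to\infty$. Therefore \eqref{clock} gives $1=\chi(\eps)-\chi(0)\le3C\eps^\alpha$, which is false for small $\eps$.
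\end{proof}

Suppose in addition that Hypothesis \ref{Hyp} holds. This is the case, with $\theta=1/2$, for the stochastic heat equation with white noise in $L^2(0,1)$. Then $D_\alpha\subset\Lambda^{\alpha/\theta}(X)$ by \cite[Prop.~4.3]{Lu}. So Propositions \ref{Pr:dim} and \ref{Pr:OU} show that \emph{neither side of \eqref{main} is contained in the other}, for any $\alpha\in(0,1)$.

The same happens for the classical Ornstein--Uhlenbeck semigroup. Here $T_t=e^{-t}I$, and $Q$ is twice the covariance of a Gaussian measure with infinite dimensional Cameron--Martin space $H$. By \cite[Sect.~2]{CL}, $\|\Delta_h^2P_tg\|_\infty\le Ct^{-1}\|h\|_H^2\|g\|_\infty$. The decomposition \eqref{dyadic}, with $t=\|h\|_H^2$, then gives $D_\alpha\subset\Lambda_H^{2\alpha}$. By Propositions \ref{Pr:dim} and \ref{Pr:OU}, neither of the spaces $D_\alpha$ and $\Lambda_H^{2\alpha}\cap Y_\alpha$ contains the other. Thus the characterization of \cite{DPL} does not extend to Wiener spaces.

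\subsection{Ornstein--Uhlenbeck operators with nonlocal diffusion in finite dimension}
Let $\psi(\xi)=\frac12\la B\xi,\xi\ra^s$, where $0<s\le1$ and $B\neq0$ is a symmetric nonnegative matrix. Let $V$ be the range of $B$. For every matrix $A$, Theorem \ref{Th:finite} gives
$$(C_b(\R^N),D(L))_{\alpha,\infty}=\Lambda_V^{2s\alpha}\cap Y_\alpha,\qquad0<\alpha<1 .$$
If $B$ is invertible and $1/2<s<1$, this includes the equality $D_{1/(2s)}=Z^1_b(\R^N)\cap Y_{1/(2s)}$, which is the case left out in \cite[Sect.~5.2]{Lu}. A degenerate example is the fractional Kolmogorov operator $-(-\Delta_v)^s+\la v,\nabla_x\ra$ in $\R^{2d}$. For it, a function $f\in C_b(\R^{2d})$ has an $\alpha$-H\"older continuous orbit if and only if
$$\sup_x\|f(x,\cdot)\|_{\Lambda^{2s\alpha}(\R^d)}<+\infty\quad\text{and}\quad\sup_{x,v,\ t>0}t^{-\alpha}|f(x+tv,v)-f(x,v)|<+\infty .$$

Neither symmetry nor regularity of the L\'evy measure is needed. For $N=1$ and $0<a<1$, the symbol $\psi(\xi)=\sum_{k\ge0}2^{ka}(1-e^{i2^{-k}\xi})$ satisfies \eqref{U} and \eqref{R}, so \eqref{main} holds with $\theta=1/a$. These two conditions are unaffected if we add any compound Poisson process to the noise. Hence \eqref{main} may hold even when the measures $\mu_t$ have no finite moment of positive order.

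Two last examples show the role of the conditions in Theorem \ref{Th:main} and Corollary \ref{Cor:hyp}.

Let $\psi(\xi)=|\xi|^{2s}-i\la b,\xi\ra$, with $s<1/2$, $b\ne0$ and $N\ge2$. The measures $\mu_t$ are translates of those with $b=0$, so Hypothesis \ref{Hyp} holds with $\theta=1/(2s)$. However, $|\psi|$ is not comparable to any power of $|\xi|$, and \eqref{main} fails for all $\alpha$ and $\theta$. So Hypothesis \ref{Hyp} alone is not sufficient, even in finite dimension.

Finally, let $\psi(\xi)=|\xi_2|-i\xi_1$ in $\R^2$. If $A=0$, then $D_\alpha=C_b^\alpha(\R^2)$ for every $\alpha\in(0,1)$, although $P_t$ has no smoothing effect in the first variable. If $A\ne0$, \eqref{main} fails for all $\alpha$ and $\theta$. So the distinction made at $\theta=1$ cannot be removed.

\end{document}
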